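# A Uniformly Convergent Parametric Model of Binary-Black-Hole Punctures: Arbitrary mass ratios and spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametric models of binary-black-hole initial data have so far been restricted to bounded parameter boxes or special families, and their convergence has been measured rather than proved. We construct a model of conformally flat Bowen–York punctures that provably converges, uniformly over a noncompact fourteen-dimensional domain. The domain contains every mass ratio, arbitrarily wide separations, arbitrarily large bare spins, and independent momenta. A single table of $O(\ln^{24}(1/\varepsilon))$ numbers gives the continuum conformal factor and its spatial and parameter derivatives to relative accuracy $O(\varepsilon)$, at every point of every such binary, with no elliptic solve at query time. We also give a checkable defect that bounds the continuum error from both sides, and show that a Newton step reduces a relative error $\eta\le1/10$ to at most $4\eta^2$ for all Bowen–York data. The results are analytical, and the model has not been implemented.

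## I. Introduction

A binary-black-hole evolution cannot start until the constraints have been solved on its first slice. For conformally flat Bowen–York punctures [1,2] this amounts to one semilinear elliptic equation, usually treated with the spectral method of Ref. [3]. Catalogs and control loops need its solution for many binaries, so it is natural to approximate the whole family at once.

De Ceuster and Li [4] do this by interpolating stored solutions on a sparse grid and refining each prediction until a discrete residual falls below $10^{-10}$. Their differentiable model covers quasi-circular binaries with mass ratio $1\le q\le3$, separation $6M\le D\le20M$, and bare spin components up to $0.9$. Its exponential convergence is observed numerically, and the analyticity that explains it is assumed.

Later work has advanced in separate directions. Zhou *et al.* [5] reach all mass ratios with a neural operator, for nonspinning binaries at one separation and with measured errors at the $10^{-4}$ level. Assumpção *et al.* [6] warm-start a relaxation solver from a network with one spin parameter. Ugail [7] proves that the error of an approximate solution is bounded by the Newton potential of its absolute residual, and applies this to a network for head-on binaries with $q\le4$. None of these works proves that a model can be made arbitrarily accurate, or bounds the size it would need.

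The difficulty is a loss of compactness. At large mass ratio or separation, a hole becomes arbitrarily small compared with the binary. At large bare spin, which is how Bowen–York holes approach their maximal horizon spin [8], a hole develops an arbitrarily long throat.

This paper shows that one finite model nevertheless covers all these regimes. We prove that the solution is holomorphic on a neighborhood of fixed *relative* size about every configuration. We then prove that the field close to a puncture can be read off from a rescaled binary at a fixed distance from that puncture. Together these facts reduce the family to a compact set that needs only polylogarithmically many polynomial patches.

Several ideas have precedents. Piecewise polynomials on a dyadic partition of an unbounded parameter range were used by Cohen *et al.* [9] for linear high-contrast diffusion. The test-mass limit of punctures is discussed in Ref. [3], and rescalings about a hole are built into the networks of Refs. [5,7]. Barrier arguments for extreme Bowen–York data appear in Ref. [10]. What is new, to our knowledge, is the uniform estimates and the resulting convergence theorem.

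Section II states that theorem and derives pointwise bounds on the solution. Section III establishes uniform analyticity, and Sec. IV builds the model and proves its convergence. Section V treats certification and Newton refinement, Sec. VI gives applications, and Sec. VII discusses limitations. Two technical steps are placed in the appendices.

## II. Puncture initial data

### A. Constraint and parameter domain

The data are $\gamma_{ij}=\psi^4\delta_{ij}$ and $K_{ij}=\psi^{-2}\hat A_{ij}$, with $\hat A=\hat A_A+\hat A_B$ and

$$
\hat A_X^{ij}=\frac{3}{2r_X^2}\big[P_X^in^j+P_X^jn^i-(\delta^{ij}-n^in^j)P_X\!\cdot n\big]+\frac{3}{r_X^3}\big[(S_X\times n)^in^j+(S_X\times n)^jn^i\big].
\tag{1}
$$

Here $r_X=|x-x_X|$ and $n=(x-x_X)/r_X$. The squared norms of the two terms are at most $27|P_X|^2/(2r_X^4)$ and $18|S_X|^2/r_X^6$.

Write $a=\hat A_{ij}\hat A^{ij}/8$, and let $G$ be convolution with $1/(4\pi|x|)$. On $\Omega=\mathbb R^3\setminus\{x_A,x_B\}$ the Hamiltonian constraint reads

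$$
-\Delta\psi=a\psi^{-7},\qquad \psi=\psi_{\rm BL}+u,\qquad \psi_{\rm BL}=1+\sum_X\frac{m_X}{2r_X}.
\tag{2}
$$

For $m_X>0$ there is exactly one solution with $u\ge0$ bounded and vanishing at infinity [2], and $u=G(a\psi^{-7})$. Its source is bounded and $O(|x|^{-4})$. The same holds if the constant $1$ is replaced by any $c>0$, or if a hole is deleted by setting its parameters to zero.

Equation (2) is invariant under a change of length unit. We therefore set $D=|x_A-x_B|=1$ and put the origin at the midpoint. The remaining parameters are $\theta=(m_X,P_X,S_X)_{X=A,B}$, and we define

$$
\mathcal P_\kappa=\{\theta:\ 0<m_X\le\kappa,\ |P_X|\le\kappa,\ |S_X|\le\kappa\}.
\tag{3}
$$

In general units, $\mathcal P_1$ requires only $m_X\le D$, $|P_X|\le D$ and $|S_X|\le D^2$. It contains the box of Ref. [4], and it puts no bound on $q$, $D/M$, $|P_X|/m_X$ or $\chi^X=S_X/m_X^2$.

To each of the seventeen coordinates of $z=(x,\theta)$ we attach a scale $\sigma_j(z)$. For the components of $x$, $m_X$, $P_X$ and $S_X$ these scales are, respectively,

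$$
r=\min(r_A,r_B),\qquad m_X,\qquad p_X=m_X+|P_X|,\qquad s_X=m_X^2+|S_X|.
\tag{4}
$$

Normalized derivatives are $\mathcal D^\alpha f=\sigma(z)^\alpha\,\partial^\alpha f$. They control derivatives with respect to $\ln m_X$, $P_X/m_X$ and $\chi^X$, and with respect to $\ln D$ at fixed $x/D$. Throughout, $C$ denotes an absolute constant and $C_\alpha$ a constant depending only on $\alpha$.

**Theorem 1.** *For every $0<\varepsilon\le1/2$ there is a smooth function $\psi_\varepsilon$, given by Eq. (20), such that for every multi-index $\alpha$*

$$
|\mathcal D^\alpha(\psi_\varepsilon-\psi)|\le C_\alpha\,\varepsilon\,\psi\qquad\text{on }\Omega\times\mathcal P_1 .
\tag{5}
$$

*With $L=\ln(1/\varepsilon)$, the model stores at most $CL^{24}$ real numbers. These are determined by at most $CL^6$ nonlinear and $CL^{20}$ linear elliptic solves. One evaluation costs at most $CL^{17}$ operations.*

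### B. Comparison and stability

We use the maximum principle in the following form, on $\mathbb R^3$ or on a ball. Let $f$ be continuous away from the punctures and bounded above, with $\limsup f\le0$ at the outer boundary. If $\Delta f\ge0$ weakly on $\{f>0\}$, then $f\le0$. Indeed, $\max(f,0)$ is bounded and subharmonic, so the punctures are removable.

Call $\varphi>0$ a *supersolution* for $\hat A$ if $-\Delta\varphi\ge|\hat A|^2\varphi^{-7}/8$, and a *subsolution* if the reverse inequality holds. Since $t^{-7}$ is decreasing, a subsolution lies below a supersolution whenever their difference meets the two boundedness conditions above.

Supersolutions can be added. The Cauchy–Schwarz inequality gives $(k_1+k_2)^2/(\varphi_1+\varphi_2)\le k_1^2/\varphi_1+k_2^2/\varphi_2$, and hence

$$
\frac{(|\hat A_1|+|\hat A_2|)^2}{(\varphi_1+\varphi_2)^7}\le\frac{|\hat A_1|^2}{\varphi_1^7}+\frac{|\hat A_2|^2}{\varphi_2^7}.
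\tag{6}
$$

So $\varphi_1+\varphi_2$ is a supersolution for $\hat A_1\pm\hat A_2$. Adding a nonnegative harmonic function also preserves supersolutions.

Define $W=W_A+W_B$, where

$$
W_X(x,\theta)=\frac{|m_X|}{2r_X}+\Big(\frac{3|P_X|}{r_X}\Big)^{1/4}+\Big(\frac{3|S_X|}{r_X^2}\Big)^{1/4}.
\tag{7}
$$

**Proposition 1.** *Let $\psi$ and $\psi'$ be the solutions with parameters $\theta,\theta'$ and asymptotic values $c,c'$, where holes may be deleted. Then*

$$
|\psi(x)-\psi'(x)|\le|c-c'|+W(x,\theta-\theta').
\tag{8}
$$

*In particular, $\psi\le c+W(x,\theta)$.*

*Proof.* We use $-\Delta r_X^{-t}=t(1-t)r_X^{-t-2}$. For the second term $\varphi$ of Eq. (7), this gives $-\varphi^7\Delta\varphi=27|P_X|^2/(16r_X^4)$. For the third it gives $9|S_X|^2/(4r_X^6)$. These terms are therefore supersolutions for the momentum and spin parts of Eq. (1).

Because $\hat A$ is linear in $\theta$, Eq. (6) shows that $\psi'+|c-c'|+W(x,\theta-\theta')$ is a supersolution for $\hat A(\theta)$. It dominates $\psi$ at infinity, and up to a bounded term at the punctures. It therefore dominates $\psi$ everywhere. Exchanging the two solutions completes the proof. ∎

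### C. Size of the conformal factor

From here on the binary has $c=1$. The upper bound in Proposition 1 is then sharp up to a constant.

**Lemma 1.** *On $\Omega\times\mathcal P_4$ we have $C^{-1}w\le\psi\le Cw$, where*

$$
w=1+\sum_X\Big[\frac{m_X}{r_X}+\Big(\frac{p_X}{r_X}\Big)^{1/4}+\Big(\frac{s_X}{r_X^2}\Big)^{1/4}\Big].
\tag{9}
$$

*Proof.* The weight $w$ is comparable to $1+W$, which gives the upper bound. Since $\psi\ge\psi_{\rm BL}$, it remains to show $\psi(x)\ge\tau/C$, where $R=r_X(x)$ and $\tau^4=|P_X|/R+|S_X|/R^2$.

This is immediate if $R\ge1/4$ or $\tau\le1+m_X/(2R)$. Otherwise Proposition 1 gives $\psi\le C\tau$ on the shell $R\le r_X\le2R$. On each sphere $r_X=t$ in this shell,

$$
\oint\hat A n\,dS=8\pi P_X,\qquad \oint t\,n\times(\hat An)\,dS=8\pi S_X .
$$

The other hole contributes nothing, because its tensor is symmetric and divergence-free inside the sphere. By Cauchy–Schwarz,

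$$
\oint|\hat A|^2dS\ge16\pi\max\big(|P_X|^2/t^2,\ |S_X|^2/t^4\big).
$$

The integral of $a$ over the shell is thus at least $R\tau^8/C$. The shell lies within $3R$ of $x$, so $u(x)=G(a\psi^{-7})(x)\ge\tau/C$. ∎

Set $\bar a=\sum_X(p_X^2r_X^{-4}+s_X^2r_X^{-6})$. Lemma 1 gives

$$
\bar a\psi^{-7}\le C\sum_X\big(p_X^{1/4}r_X^{-9/4}+s_X^{1/4}r_X^{-5/2}\big).
$$

Since $G(r_X^{-9/4})=\tfrac{16}{3}r_X^{-1/4}$ and $G(r_X^{-5/2})=4r_X^{-1/2}$, we obtain on $\Omega\times\mathcal P_4$

$$
a\le C\bar a,\qquad r^2\bar a\le C\psi^8,\qquad G(\bar a\psi^{-7})\le C\psi .
\tag{10}
$$

Let $Q(z,t)$ be the real box about $z$ with half-sides $t\sigma_j(z)$. The scales vary slowly: on $Q(z,1/10)$, every $\sigma_j$ and $r_X$ stays within a factor of two of its central value. Hence $w$ varies by a bounded factor on such a box, and so does $\psi$ within $\mathcal P_4$.

## III. Analyticity of the parameter map

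### A. The linearized operator

Fix a real solution $\psi$. On bounded continuous functions on $\Omega$, with the supremum norm, define

$$
\mathcal Gv=\psi^{-1}G(a\psi^{-7}v).
$$

This operator is positive and $\mathcal G1=u/\psi$, so $\|\mathcal G\|\le1$.

**Lemma 2.** *Let $b\ge0$ be bounded and continuous. Then $1+\mathcal Gb$ has an inverse of norm at most $2$. For real $f$, the solution of $y=\mathcal G(f-by)$ satisfies*

$$
\min\Big(0,\inf\frac f{1+b}\Big)\le y\le\max\Big(0,\sup\frac f{1+b}\Big).
\tag{11}
$$

*Proof.* Let $y$ be a solution and let $t$ be the right-hand side of Eq. (11). The function $\psi y$ is bounded and vanishes at infinity. Wherever $y>t$,

$$
\Delta(\psi y-t\psi)=a\psi^{-7}(by+t-f)\ge0 .
$$

The maximum principle gives $y\le t$, and the lower bound follows by changing signs.

If $(1+\mathcal Gb)v=g$, then $y=g-v$ solves $y=\mathcal G(bg-by)$, so $\|v\|\le2\|g\|$. For complex $g$, apply this to the real part of $e^{i\beta}g$ for each $\beta$. The same estimate holds with $b$ replaced by $tb$ for $0\le t\le1$. The method of continuity [11, Theorem 5.2] then gives invertibility. ∎

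### B. A uniform radius of analyticity

**Proposition 2.** *There is an absolute constant $0<\rho\le1/10$ with the following property. For every $z\in\Omega\times\mathcal P_4$, the solution extends holomorphically to the polydisc $|z'_j-z_j|\le\rho\sigma_j(z)$, and is bounded there by $C\psi(z)$.*

*Proof.* We first vary $\theta$ alone. For complex $\theta'$ in the polydisc, define $a'$ by the bilinear contraction of $\hat A(\theta')$. Then

$$
|a'-a|\le C\rho\,\bar a,\qquad |\psi'_{\rm BL}-\psi_{\rm BL}|\le\rho\psi .
$$

With $\psi'=\psi(1+v)$, the equation $\psi'=\psi'_{\rm BL}+G(a'\psi'^{-7})$ becomes

$$
(1+7\mathcal G)v=\frac{\psi'_{\rm BL}-\psi_{\rm BL}}{\psi}+\frac{G\big[(a'-a)\psi^{-7}(1+v)^{-7}\big]}{\psi}+\mathcal G\big[(1+v)^{-7}-1+7v\big].
\tag{12}
$$

Consider the ball $\|v\|\le1/300$. By Eq. (10), the first two terms on the right have norm and Lipschitz constant at most $C\rho$. The last term vanishes at $v=0$ and has Lipschitz constant at most $7[(299/300)^{-8}-1]<1/5$.

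By Lemma 2, Eq. (12) is therefore a contraction of this ball once $\rho$ is below an absolute constant. The iterates starting from $v=0$ are holomorphic in $\theta'$ and converge uniformly, so their limit is holomorphic. For real $\theta'$, the resulting $\psi'$ is real and positive, and is the solution of Eq. (2).

Appendix A extends this to complex $x$, after a further reduction of $\rho$. ∎

Cauchy's estimates now give

$$
|\mathcal D^\alpha\psi|\le C\,\alpha!\,\rho^{-|\alpha|}\,\psi\qquad\text{on }\Omega\times\mathcal P_4.
\tag{13}
$$

## IV. Parametric model

Throughout this section, $\delta=\varepsilon^{16}$.

### A. Rescaling near a puncture

Let $\Psi(y;c,m,P,S)$ be the solution for a single hole at $y=0$ with asymptotic value $c$. Substitution into Eq. (2) shows that, for all $\Lambda,\lambda>0$,

$$
\lambda\,\Psi\Big(\Lambda y;\,c,\frac{\Lambda m}{\lambda},\frac{\Lambda P}{\lambda^4},\frac{\Lambda^2S}{\lambda^4}\Big)=\Psi(y;\lambda c,m,P,S).
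\tag{14}
$$

Near puncture $A$, the companion enters only through one number. Let $\psi_B$ be the solution with hole $A$ deleted, and set $c=\psi_B(x_A)$. By Proposition 1, $1\le c\le C$.

**Lemma 3.** *For $\theta\in\mathcal P_4$ and $r=r_A(x)\le1/16$,*

$$
|\psi(x)-\Psi(x-x_A;c,m_A,P_A,S_A)|\le Cr^{1/8}\psi(x).
\tag{15}
$$

*Proof.* Put $R=\sqrt r$, and write $W_A(R)$ for the value of $W_A$ on the sphere $r_A=R$. On that sphere, Proposition 1 gives $|\psi-\psi_B|\le W_A(R)$ and $|\Psi-c|\le W_A(R)$.

Both $\psi_B$ and $\Delta\psi_B$ are bounded by $C$ for $r_A\le1/2$, so the interior gradient estimate gives $|\psi_B-c|\le CR$. Hence, on the sphere,

$$
|\psi-\Psi|\le\beta:=2W_A(R)+CR .
$$

Inside the sphere, $|\hat A_B|\le C_0$ for an absolute constant $C_0$. The function $\varphi=C_1R^{1/4}(2-r_A^2/R^2)$ obeys $-\varphi^7\Delta\varphi\ge6C_1^8$. It is thus a supersolution for $\hat A_B$ if $C_1^8=C_0^2/48$.

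By Eq. (6), $\Psi+\beta+\varphi$ is a supersolution for $\hat A$, and $\psi+\beta+\varphi$ is one for $\hat A_A$. Since $\psi-\Psi$ is bounded near $x_A$, comparison gives $|\psi-\Psi|\le\beta+2C_1R^{1/4}$ throughout the ball.

Finally, $R^{1/4}=r^{1/8}$ and $W_A(R)\le(r/R)^{1/4}W_A(r)=r^{1/8}W_A(r)$. Lemma 1 completes the proof. ∎

We use Eq. (14) to move any point with $r=r_A\le2\delta$ onto the sphere $r_A=\delta$. Set

$$
\Lambda=\frac\delta r,\qquad 
\lambda_A=\Big[1+\delta^2\Big(\frac{m_A^8}{r^8}+\frac{|P_A|^2}{r^2}+\frac{|S_A|^2}{r^4}\Big)\Big]^{1/8}.
$$

Define $z^A=(x',\theta')$ by leaving hole $B$ unchanged and putting

$$
x'=x_A+\Lambda(x-x_A),\qquad (m_A',P_A',S_A')=\Big(\frac{\Lambda m_A}{\lambda_A},\frac{\Lambda P_A}{\lambda_A^4},\frac{\Lambda^2S_A}{\lambda_A^4}\Big).
\tag{16}
$$

The dilation $\Lambda$ enlarges a small hole. The amplitude $\lambda_A$ keeps the new parameters bounded when $x$ lies deep inside a throat. We define $\lambda_B$ and $z^B$ in the same way.

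**Proposition 3.** *If $\theta\in\mathcal P_2$ and $r_X\le2\delta$, then the parameters of $z^X$ lie in $\mathcal P_2$, and*

$$
|\psi(z)-\lambda_X\psi(z^X)|\le C\delta^{1/8}\psi(z).
\tag{17}
$$

*Proof.* Take $X=A$ and write $\lambda=\lambda_A$. Its definition gives $m_A'\le\delta^{3/4}$, $|P_A'|\le1$ and $|S_A'|\le\delta$. It also gives

$$
1\le\lambda\le1+2\delta^{1/4}W_A(z),\qquad \lambda W_A(z^A)=W_A(z).
$$

By Proposition 1 and Lemma 1, $\lambda\psi(z^A)\le C\lambda+W_A(z)\le C\psi(z)$.

Hole $B$ is unchanged, so Lemma 3 applies at $z$ and at $z^A$ with the same $c$. Let $y=x-x_A$. Up to errors $C\delta^{1/8}\psi(z)$, it replaces $\psi(z)$ by $\Psi(y;c,m_A,P_A,S_A)$. By Eq. (14), it likewise replaces $\lambda\psi(z^A)$ by $\Psi(y;\lambda c,m_A,P_A,S_A)$. By Proposition 1, these two differ by at most $(\lambda-1)c\le C\delta^{1/4}\psi(z)$. ∎

### B. The stored table

Only the compact set

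$$
\mathcal K=\{x:\ r\ge\delta,\ |x|\le2/\delta\}\times\{\theta\in\mathcal P_3:\ m_A,m_B\ge\delta^2\}
\tag{18}
$$

has to be tabulated. Appendix B selects at most $CL$ spatial centers and $CL^6$ parameter centers. Their pairs $z_i$ carry a smooth partition of unity $\omega_i$ on $\mathcal K$ with three properties:

- Each $\omega_i$ is supported in $Q(z_i,\rho/4)$.
- At most $C$ supports meet at any point.
- The bounds $|\mathcal D^\alpha\omega_i|\le C_\alpha$ hold on $\mathcal K$.

At each center we store the Taylor polynomial $T_i$ of $\psi$ of total degree $N=\lceil3\ln(1/\delta)\rceil$ in all seventeen variables. We then set $T=\sum_i\omega_iT_i$.

By Proposition 2, on the complex polydisc of relative radius $\rho/2$ about $z_i$,

$$
|T_i-\psi|\le C\psi(z_i)\sum_{l>N}\binom{l+16}{16}2^{-l}\le C\Big(\frac23\Big)^N\psi(z_i)\le C\delta\,\psi(z_i).
$$

Cauchy's estimates and the product rule give

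$$
|\mathcal D^\alpha(T-\psi)|\le C_\alpha\,\delta\,\psi\qquad\text{on }\mathcal K .
\tag{19}
$$

The table has at most $CL^7\binom{N+17}{17}\le CL^{24}$ entries. Each parameter center needs one nonlinear solve. Differentiating Eq. (2) shows that each of its $\binom{N+14}{14}-1$ parameter derivatives then solves a linear equation with the same operator $-\Delta+7a\psi^{-8}$. The right-hand sides involve only lower derivatives of $u$, as for the tangents of Ref. [4]. This gives the solve counts in Theorem 1.

The entries need not be exact. An error $\delta\psi(z_i)$ in every coefficient of the normalized monomials $\prod_j[(z_j-z_{i,j})/\rho\sigma_j(z_i)]^{\alpha_j}$ adds at most $2^{17}\delta\psi(z_i)$ to the polydisc estimate. So $O(L)$ digits per entry suffice.

### C. Assembly and convergence

Fix a smooth function $0\le\zeta\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put

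$$
\zeta_X=\zeta(r_X/\delta),\qquad \zeta_\infty=1-\zeta(\delta|x|),\qquad \zeta_0=1-\zeta_A-\zeta_B-\zeta_\infty .
$$

Let $T^+(z)$ denote $T$ evaluated after adding $\delta^2$ to both masses. The model is

$$
\psi_\varepsilon(z)=\zeta_0\,T^+(z)+\sum_{X=A,B}\zeta_X\,\lambda_X\,T^+(z^X)+\zeta_\infty\,\psi_{\rm BL}(z).
\tag{20}
$$

For $\theta\in\mathcal P_2$, every argument of $T$ that occurs with a nonzero cutoff lies in $\mathcal K$. A query scans the centers and evaluates a bounded number of polynomials. This takes at most $CL^{17}$ operations, counting an elementary function as one operation.

*Proof of Theorem 1.* It remains to prove Eq. (5). We work first on $\Omega\times\mathcal P_2$.

*Values.* Where $r\ge\delta$, Proposition 1 shows that adding $\delta^2$ to both masses changes $\psi$ by at most $\delta$. Together with Eq. (19), this gives $|T^+-\psi|\le C\delta\psi$ on the support of $\zeta_0$ and at the points $z^X$.

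Proposition 3 then bounds the error of $\lambda_XT^+(z^X)$ by $C\delta^{1/8}\psi(z)$. On the support of $\zeta_\infty$ we have $0\le\psi-\psi_{\rm BL}\le W\le C\delta^{1/4}$. The cutoffs are nonnegative and sum to one, so

$$
|\psi_\varepsilon-\psi|\le C\delta^{1/8}\psi=C\varepsilon^2\psi .
\tag{21}
$$

*Bounds on derivatives.* Near puncture $A$, direct differentiation gives

$$
|\mathcal D^\alpha\lambda_A^8|\le C_\alpha\Big[1+\delta^2\Big(\frac{m_A^8}{r^8}+\frac{p_A^2}{r^2}+\frac{s_A^2}{r^4}\Big)\Big]\le C_\alpha\lambda_A^8 .
$$

The last step uses $t^2,t^4\le1+t^8$ with $t=m_A/r$. The normalized derivatives of any fixed power of $\lambda_A$ are therefore bounded by a multiple of that power, and the same is true of $\Lambda$.

For $|\alpha|\ge1$, Eq. (16) and $\lambda_A\ge1$ now give

$$
|\mathcal D^\alpha x'|\le C_\alpha\delta,\qquad |\mathcal D^\alpha m_A'|\le C_\alpha m_A',
$$

$$
|\mathcal D^\alpha P_A'|\le C_\alpha\frac{\Lambda p_A}{\lambda_A^4}\le C_\alpha p_A',\qquad
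|\mathcal D^\alpha S_A'|\le C_\alpha\frac{\Lambda^2s_A}{\lambda_A^4}\le C_\alpha s_A'.
$$

Thus the normalized derivatives of each coordinate of $z^A$ are bounded by that coordinate's own scale at $z^A$. Adding $\delta^2$ to the masses only increases these scales. The chain rule, with Eqs. (13) and (19), gives

$$
\big|\mathcal D^\alpha[\lambda_AT^+(z^A)]\big|\le C_\alpha\lambda_A\psi(z^A)\le C_\alpha\psi(z).
$$

The same bound holds for hole $B$, for $T^+(z)$ and for $\psi_{\rm BL}$. The cutoffs have bounded normalized derivatives. Hence, uniformly in $\varepsilon$,

$$
|\mathcal D^\alpha(\psi_\varepsilon-\psi)|\le C_\alpha\psi .
\tag{22}
$$

*Interpolation.* For $z\in\Omega\times\mathcal P_1$, the box $Q(z,1/10)$ lies in $\Omega\times\mathcal P_2$. Rescale it to a unit cube, and let $f=(\psi_\varepsilon-\psi)/\psi(z)$ there. For $|\alpha|=k$, the Gagliardo–Nirenberg inequality [12] states that

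$$
\|\partial^\alpha f\|_\infty\le C_\alpha\|f\|_\infty^{1/2}\|f\|_{C^{2k}}^{1/2}.
$$

By slow variation and Eqs. (21) and (22), the right-hand side is at most $C_\alpha\varepsilon$. This is Eq. (5). ∎

## V. Certified refinement

Theorem 1 is an a priori statement. We now give a check on an individual output and a bound on its refinement. Both have explicit constants and hold for all Bowen–York data, without the restriction (3).

Let $\varphi$ be continuous on $\Omega$, with $\varphi/\psi_{\rm BL}$ bounded between positive constants. Define one Poisson sweep and one Newton step by

$$
\varphi^*=\psi_{\rm BL}+G(a\varphi^{-7}),\qquad
\varphi^{\rm N}=\psi_{\rm BL}+G\big[a\varphi^{-7}-7a\varphi^{-8}(\varphi^{\rm N}-\varphi)\big].
\tag{23}
$$

The true error is $E=\sup|\ln(\varphi/\psi)|$. The *defect* $d=\sup|\ln(\varphi^*/\varphi)|$ can be evaluated without knowing $\psi$.

**Theorem 2.**

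*(i) The defect is equivalent to the error:*

$$
\tfrac{8}{15}E\le d\le8E,\qquad \sup|\ln(\varphi^*/\psi)|\le\tfrac78d .
\tag{24}
$$

*(ii) With $t=\varphi/\psi$, the Newton step obeys*

$$
\inf_\Omega\frac{8t}{7+t^8}\le\frac{\varphi^{\rm N}}{\psi}\le1 .
\tag{25}
$$

*Newton's method therefore converges from every such $\varphi$. If $|t-1|\le\eta\le1/10$, then $|\varphi^{\rm N}/\psi-1|\le4\eta^2$.*

*Proof.* (i) Positivity of $G$ gives

$$
e^{-7E}u\le G(a\varphi^{-7})\le e^{7E}u .
\tag{26}
$$

So $|\ln(\varphi^*/\psi)|\le7E$, and $d\le8E$.

Conversely, $-\Delta\varphi^*=(\varphi^*/\varphi)^7a\,(\varphi^*)^{-7}$. Hence $e^{7d/8}\varphi^*$ is a supersolution and $e^{-7d/8}\varphi^*$ is a subsolution. Comparison with $\psi$ gives the last inequality in Eq. (24), and then $E\le d+7d/8$.

(ii) Write $\varphi^{\rm N}=\psi(1-y)$. Equation (23) becomes $y=\mathcal G(f-by)$, with $b=7t^{-8}$ and $f=1-8t^{-7}+7t^{-8}$. Moreover,

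$$
\frac f{1+b}=1-\frac{8t}{7+t^8}=\frac{(t-1)^2}{7+t^8}\sum_{j=0}^6(7-j)t^j\ge0 .
$$

Lemma 2 gives existence of the step and Eq. (25). The map $t\mapsto8t/(7+t^8)$ is increasing on $(0,1]$, and its iterates there rise to $1$, which proves convergence.

Finally, $t^j\le jt^8/8+1-j/8$ bounds the sum by $7t^8+21$. For $t\le1.1$ this is at most $4(7+t^8)$. ∎

Any guess accurate to $10^{-3}$ therefore reaches a continuum relative error below $10^{-10}$ in two exact Newton steps, whatever the mass ratio or spin.

Monotone convergence of Newton's method for convex problems is classical [13]; the point here is the universal constant. Part (i) complements the upper bound of Ref. [7] with a matching lower bound, so the defect cannot overstate the error by more than a factor of eight.

## VI. Applications

In this section $\theta\in\mathcal P_1$, and $\varepsilon$ is small enough that $\psi_\varepsilon\ge\psi/2$.

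### A. Constraint violation without a solve

For a conformal factor $\varphi$, the physical Hamiltonian constraint is $\mathcal H=-8\varphi^{-5}(\Delta\varphi+a\varphi^{-7})$. Theorem 1 with $|\alpha|\le2$ and Eq. (10) give, for the unrefined model,

$$
|\mathcal H|\le\frac{C\varepsilon}{(\psi^2r)^2}\qquad\text{on all of }\Omega .
\tag{27}
$$

The length $\psi^2r$ is the local areal scale, so a very small hole is represented as accurately, in its own units, as a large one. The momentum constraint holds exactly.

The unrefined model does not resolve $u$ where $u\ll\varepsilon\psi$. One flat Poisson solve repairs this. By Eq. (26), $\psi_\varepsilon^*$ has the exact bare masses and reproduces $u$ to relative accuracy $C\varepsilon$ everywhere, including at the punctures and at infinity. Its constraint violation satisfies $|\mathcal H|\le(e^{7d}-1)K_{ij}K^{ij}$.

### B. Gradients for parameter targeting

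The Arnowitt–Deser–Misner mass is

$$
M_{\rm ADM}=m_A+m_B+\frac1{2\pi}\int a\psi^{-7}\,d^3x .
$$

Let $M_\varepsilon$ be the same expression with $\psi_\varepsilon$ in place of $\psi$. The integrand is nonnegative, so $M_\varepsilon$ reproduces $M_{\rm ADM}-m_A-m_B$ to relative accuracy $C\varepsilon$.

For parameter derivatives, $|\mathcal D^\alpha a|\le C_\alpha\bar a$, so the error in the differentiated integrand is at most $C_\alpha\varepsilon\,\bar a\psi^{-7}$. We split the integrals of the terms of $\bar a$ at $r_X=p_X$ and $r_X=\sqrt{s_X}$, using Lemma 1 inside and $\psi\ge1$ outside. This gives

$$
|\mathcal D^\alpha(M_\varepsilon-M_{\rm ADM})|\le C_\alpha\,\varepsilon\sum_X\big(p_X+\sqrt{s_X}\big).
\tag{28}
$$

The mass gradients used in targeting loops such as that of Ref. [4] thus converge at every configuration, and not only at stored nodes.

## VII. Discussion and conclusions

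We have shown that a single table represents Bowen–York binaries of every mass ratio, wide separation and bare spin. With $N_{\rm tab}$ entries, the relative error of the conformal factor and of each derivative falls at least as fast as $C_\alpha\exp(-N_{\rm tab}^{1/24}/C)$. The guarantee concerns the continuum solution and requires no solve at query time.

Proposition 2 also supplies, for the continuum solution, the analyticity assumed in Ref. [4]. Within $\mathcal P_4$, singularities in the spin stay at least $\rho(1+|\chi|)$ away from any real $\chi$, in agreement with the soft spin wall reported there.

For the mass ratio, a Bernstein fit cannot distinguish a singularity from its mirror image about the midpoint of the interval. The reported values, $q_*=4.19$ on $[1,3]$ and $q_*=5.22$ on $[1,4]$, are the mirror images of $-0.19$ and $-0.22$. They are therefore also consistent with a fixed wall near $q=0$, where a bare mass vanishes. We offer this as an interpretation, not as a theorem.

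Three limitations should be stated. First, Theorem 1 is asymptotic. Its exponents are large, its constants have not been optimized or evaluated, and we do not claim that the model is cheaper than that of Ref. [4] on the box treated there. Proposition 1 and Theorem 2, by contrast, have explicit constants. Second, a rigorous numerical use of Theorem 2 requires enclosures of the Poisson integral and of the supremum. Third, the model assumes conformal flatness and parameters bounded in units of the separation. The proofs allow any fixed bound in place of $\mathcal P_1$, but conformally curved data would need a different argument.

## Appendix A: Analyticity in the field point

We complete the proof of Proposition 2 by the method of localized translations [14], keeping track of uniformity.

Fix $z_0=(x_0,\theta_0)\in\Omega\times\mathcal P_4$ and let $r=r(x_0)$. For $\theta$ in the complex polydisc of Sec. III B and real $|y|\le1$, set

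$$
U(y,\theta)=\frac{\psi(x_0+ry/2,\theta)}{\psi(z_0)},\qquad g(y,\theta)=\frac{r^2a(x_0+ry/2,\theta)}{4\psi(z_0)^8}.
$$

Then $-\Delta_yU=gU^{-7}$. Lemma 1 and the bound $\|v\|\le1/300$ give $C^{-1}\le|U|\le C$.

For $|\mathrm{Re}\,y|\le1$ and $|\mathrm{Im}\,y|\le1/4$, the real part of $(x-x_X)\cdot(x-x_X)$ is at least $r_X(x_0)^2/5$. So $g$ is holomorphic there, and $|g|\le C$ by Eq. (10).

Let $B$ be the closed ball $|y|\le1/2$. Interior gradient and Schauder estimates [11] bound $U(\cdot,\theta)$ by $C$ in $C^{2,1/2}(B)$. By Cauchy's formula, $U$ is then a holomorphic function of $\theta$ with values in that space.

Choose a smooth $\xi$ supported in the interior of $B$, with $\xi(0)=1$, and let $\Phi_t(y)=y+t\xi(y)$. For small $t\in\mathbb R^3$ this is a diffeomorphism of $B$ that fixes the boundary. The pulled-back Laplacian $\Delta_t$ has coefficients rational in $t$, so it is also defined for small complex $t$. Consider

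$$
F(Y,t,\theta)=\Big(-\Delta_tY-g(\Phi_t,\theta)Y^{-7},\ \big(Y-U(\cdot,\theta)\big)\big|_{\partial B}\Big),
$$

with $Y\in C^{2,1/2}(B)$ and values in $C^{0,1/2}(B)\times C^{2,1/2}(\partial B)$.

Measure $\theta-\theta_0$ in units of $\sigma_j(z_0)$. Then $F$ is holomorphic and bounded by $C$ on a neighborhood of absolute size about its zero $(U(\cdot,\theta_0),0,\theta_0)$.

Its $Y$-derivative at that zero is the Dirichlet problem for $-\Delta+7gU^{-8}$. The potential is nonnegative and uniformly bounded in $C^{0,1/2}$. The maximum principle and Schauder estimates therefore bound the inverse by $C$. The holomorphic implicit function theorem, whose radius depends only on these bounds, gives a bounded holomorphic solution $Y(t,\theta)$ on a polydisc of absolute size.

For real $(t,\theta)$, the function $Y$ is real and positive, and $Y\circ\Phi_t^{-1}$ solves the same Dirichlet problem as $U(\cdot,\theta)$. The two coincide by comparison. Hence $Y(t,\theta)(0)=U(t,\theta)$, and the left-hand side is the required extension. ∎

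## Appendix B: Covering the tabulated set

We use the standard covering for slowly varying scales [15], applied separately to the two factors of $\mathcal K$.

Choose a maximal set of centers $z_i$ whose boxes $Q(z_i,\rho/64)$ are disjoint. Each box has mass at least $1/C$ in the measure $\prod_jdz_j/\sigma_j$. In the spatial factor the boxes lie in $\{r\ge\delta/2,\ |x|\le4/\delta\}$, where $\int d^3x/r^3\le CL$. In the parameter factor each hole contributes at most

$$
\int_{\delta^2/2}^4\frac{dm}{m}\int_{|P|\le4}\frac{d^3P}{(m+|P|)^3}\int_{|S|\le4}\frac{d^3S}{(m^2+|S|)^3}\le CL^3 .
$$

There are thus at most $CL$ spatial and $CL^6$ parameter centers.

For any $z$ in the factor, maximality implies that $Q(z,\rho/64)$ meets some $Q(z_i,\rho/64)$. Slow variation gives $\sigma_j(z)\le4\sigma_j(z_i)$, so $z\in Q(z_i,\rho/8)$. The boxes $Q(z_i,\rho/4)$ that contain a given point have comparable sides and disjoint cores, so their number is bounded.

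Let $b_i$ be a rescaled copy of one nonnegative smooth bump, equal to $1$ on $Q(z_i,\rho/8)$ and supported in $Q(z_i,\rho/4)$. Then $\sum_lb_l\ge1$ on the factor, so $b_i/\sum_lb_l$ has bounded normalized derivatives there. The products of these functions over the two factors are the $\omega_i$ of Sec. IV B. ∎
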